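# On the Divergence of the Fusion Delay of (Na₁₉)₂ Cluster Dimers in Slow Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Starting from Newton's equations for all 38 atoms, we study collisions of two double-icosahedral Na₁₉ clusters on a smooth tight binding surface with a van der Waals tail. We prove that, as the collision energy $E$ tends to zero, the clusters align their five-fold axes before contact. This holds for every capturing impact parameter and almost every initial orientation. The symmetry so acquired prevents the formation of a compact Na₃₈ during a time which grows at least like $\ln(1/E)$. No potential barrier is needed. Tetrahedral Na₂₀ clusters, in contrast, keep their initial orientations during the approach.

---

Whether two alkali clusters can form a molecule of clusters has been debated since Saito and Ohnishi [1] proposed the dimer (Na₁₉)₂. In their jellium calculation it is protected by a barrier lying above the dissociation limit. Engel *et al.* [2] found the barrier below that limit, so that the survival of the dimer became a dynamical question. Schmidt, Seifert and Lutz [3] observed transient dimers in simulated collisions of smaller clusters. Zhang *et al.* [4] then followed central Na₁₉ + Na₁₉ and Na₂₀ + Na₂₀ collisions in the Distance Dependent Tight Binding (DDTB) model, for two orientations at 0.0125 eV per atom. They obtained dimers living about 3000 fs, for one orientation of Na₁₉ and for both orientations of Na₂₀. They saw no clear barrier, and all their collisions ended in a compact cluster. Later simulations dealt with (Na₉)₂ and (Na₄)₄ [5], gold clusters [6] and fullerenes [7].

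A few trajectories cannot tell whether a delayed fusion is typical, nor whether the delay is bounded. Ref. [4] accordingly called for averages over orientations and impact parameters. We know of no earlier result showing that, without a barrier, the delay can become arbitrarily long for almost all of them.

In this paper, we prove such a result in the limit of slow collisions. Two known ideas are used. The first is the steering of slow molecules by anisotropic forces [8,9]. The second is a change of scale which makes a Hamiltonian motion look dissipative, as in McGehee's study of triple collision [10]. What is new is an alignment law proved with all vibrations included, and its consequence for fusion. The work is entirely analytical.

We consider two clusters $j=1,2$ of $n=19$ atoms of mass $m$. The atoms move classically on a surface $V$ which is invariant under Euclidean motions and permutations. The vector joining the centers of mass is $R=De$, with $|e|=1$, and the reduced mass is $\mu=nm/2$. Let $y_i$ be the position of atom $i$ relative to the center of its cluster. We write $V=V_\infty(y)+U(R,y)$, where $V_\infty$ is unchanged by a rotation of either cluster, and make three hypotheses.

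**(H1)** $V_\infty$ has a smooth local minimum, nondegenerate apart from rotations, at which each cluster is a $D_{5h}$ double icosahedron. Each thus consists of three pentagons and four atoms on a five-fold axis $u_j$. This minimum is the zero of energy.

**(H2)** Near these shapes, $U$ has an expansion with smooth coefficients, which may be differentiated twice,

$$U=-\frac{C}{D^6}+\frac{U_7(e,y)}{D^7}+\frac{U_8(e,y)}{D^8}+O(D^{-9}),\qquad C>0. \tag{1}$$

For undeformed clusters, $U_7=0$ and $U_8=\text{const}-\sum_jK_j(u_j\cdot e)^2$ with $K_j>0$.

**(H3)** Within some fixed distance of the energetically accessible configurations, the Hessian of $V$ has norm at most $m\lambda^2$.

With $I_j$ the transverse moment of inertia, the relevant parameters are

$$\kappa_j=\frac{\mu K_j}{16\,C I_j},\qquad \alpha_0=\min_j\frac{1-\operatorname{Re}\sqrt{1-4\kappa_j}}{3}. \tag{2}$$

Let us relate these hypotheses to sodium. Hypothesis (H1) is a structural input, which we assume. The double icosahedron is a basic growth motif of sodium clusters in DDTB [11] and in density functional studies [12].

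For (H2), the diagonal elements of the DDTB hamiltonian $\hat h$ [4,11] are $\sum_k\varphi(R_{ik})$, where $\varphi=\rho_{ss}-t_{s\sigma}^2/(\epsilon_{3p}-\epsilon_{3s})$. The function $2\varphi$ is the triplet curve of Na₂. We keep its dispersion tail $-c_6R^{-6}-c_8R^{-8}-\dots$ and let the transfer integrals decay exponentially. We also use Fermi occupations at an arbitrarily small, fixed electronic temperature. The electronic free energy $V$ is then a smooth function of $\hat h$, and (H3) holds if the matrix elements are regular at short distance.

At order $D^{-6}$, the interaction shifts all levels by $-nc_6/2D^6$, whence $C=n^2c_6$. The rest of the perturbation is $O(D^{-7})$, so first order perturbation theory gives

$$U=-\frac{c_6}{2}\sum_{i\in1,\,k\in2}\frac{q_i+q_k}{R_{ik}^6}-\frac{n^2c_8}{D^8}+O(D^{-9}),$$

where the $q_i\in[0,2]$ are the site populations at infinite separation. We insert

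$$|R+d|^{-6}=D^{-6}-6(e\cdot d)D^{-7}+[24(e\cdot d)^2-3|d|^2]D^{-8}+O(D^{-9}).$$

In a $D_{5h}$ cluster $\sum y_i=\sum q_iy_i=0$. Hence $U_7$ vanishes, $U_8$ has the stated form, and

$$\kappa_j=\frac38\,\frac{\sum_i(q_i+\bar q)(z_i^2-\sigma_i^2/2)}{\sum_i(z_i^2+\sigma_i^2/2)}. \tag{3}$$

Here $z_i$ and $\sigma_i$ are the axial and radial coordinates in cluster $j$, and $\bar q$ is the mean population of the other cluster.

As an illustration, take two interpenetrating regular icosahedra of unit radius which share a pentagon. The positive terms $z_i^2-\sigma_i^2/2$ add up to 8.59, the negative ones to $-2$, and the denominator is 18.59. Thus $\kappa_j>0$ for any populations of neutral clusters. Uniform populations give $\kappa_j=0.27$ and $\alpha_0=1/3$. Equation (3) with $q_i=1$ also covers the Lennard-Jones potential, whose lowest known 19-atom structure is the double icosahedron [13].

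The collision is prepared as in Ref. [4], except that it need not be central. Put

$$\rho=(C/E)^{1/6},\qquad r=D/\rho,\qquad b=\beta\rho .$$

The potential $-C/D^6$ captures the impact parameters $b$ with $\beta<(27/4)^{1/6}$. We fix any $\beta_1<(27/4)^{1/6}$ and take $0\le\beta\le\beta_1$. The clusters start inwards at $D=\Lambda\rho$, with orbital energy $\frac12\mu|\dot R|^2-C/D^6=E$ and orbital angular momentum $L_0$ of modulus $b\sqrt{2\mu E}$. They have no intrinsic angular momentum. They may vibrate in any way about the minimum (H1), with energy at most $aE$. The constants $\Lambda$ and $a$ are fixed but may be as large as desired.

We call a state *five-fold* if it is invariant under a rotation by $2\pi/5$ about a line, combined with the cyclic relabelling of the six pentagons. The other eight atoms then lie on the line.

We call a configuration *compact* if all interatomic distances lie between 4 and 27 Bohr. For comparison, the bond of Na₂ measures 5.8 Bohr, and the whole jellium sphere of Na₃₈ has a diameter of about 27 Bohr. This criterion replaces the inspection of $D$ and of the axial ratios used in Ref. [4].

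**Theorem 1.** *Assume (H1) and (H2), and fix $0<\alpha<\alpha_0$. There is a distance $D_*$, and for each $\beta\le\beta_1$ there are closed sets of directions $B_1,B_2$ of zero area, with the following property. Let the initial axes satisfy $u_j\notin B_j$, and let $E$ be small enough. Then the separation decreases to $D_*$. At that instant $t_*$, all positions and velocities are within $O(E^\alpha)$ of a five-fold state, uniformly in the initial vibrations. For central collisions, $B_j$ is exactly the circle $u_j\perp e$.*

**Theorem 2.** *Assume also (H3). For the same initial conditions and any $\varepsilon>0$, there is an $E_0>0$ such that, for small $E$, the system stays within $\varepsilon$ of a five-fold configuration for $0\le t-t_*\le(\alpha/\lambda)\ln(E_0/E)$. Taking $\varepsilon=1/2$ Bohr, the fusion delay $\tau$, counted from $t_*$ to the first compact configuration, obeys*

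$$\tau\ \ge\ \frac{\alpha}{\lambda}\,\ln\frac{E_0}{E}. \tag{4}$$

The distance $D_*$ does not depend on $E$, so the long flight from $\Lambda\rho$ is not counted in $\tau$. The proof follows the collision through four stages: capture, steering, locking of the axes, and the dimer stage. The sign $\lesssim$ denotes an inequality up to a constant independent of $E$, $D_*$, $\beta$ and the initial state.

For the capture stage, we use Eckart frames $y_i=Q_j(y_i^0+\xi_i)$, where $Q_j$ is a rotation and $u_j=Q_j\hat z$. Let $\zeta$ collect the displacements $\xi$ and their momenta. Let $J_j=Q_jM_j$ be the intrinsic angular momenta. The exact internal hamiltonian has the standard form [14]

$$H_{\rm int}=H_0(\zeta)+M\cdot\ell(\zeta)+\tfrac12M\cdot W(\zeta)M .$$

The quadratic part $H_2$ of $H_0$ is positive definite, $\ell=O(|\zeta|^2)$, and $W(0)$ is the inverse inertia tensor. The angular velocities in the body frames are $\Omega=\ell+WM$.

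The total energy is $O(\rho^{-6})$. For $D_*\le D\le\Lambda\rho$, with $D_*$ large, its conservation keeps the clusters in their wells and gives

$$|\dot R|+|\zeta|\lesssim D^{-3}. \tag{5}$$

Since $U_7=O(|\xi|)$, the intercluster force differs from that of $-C/D^6$ by $O(D^{-9})$. With $c_j=u_j\cdot e$, the torques are

$$\dot J_j=2K_jD^{-8}c_j\,u_j\times e+T_j,\qquad |T_j|\lesssim D^{-9}. \tag{6}$$

Define $f$ by $\dot D=-\nu f/4D^3$, with $\nu=4\sqrt{2C/\mu}$. For the potential $-C/D^6$ alone, $f$ equals

$$f_0=(1-\beta^2r^4+r^6)^{1/2}\ \ge\ f_{\min}=(1-4\beta_1^6/27)^{1/2}>0 .$$

As long as $f\ge f_{\min}/2$, integrals taken from the start of the collision satisfy

$$\int D^{-k}\,dt\lesssim D^{4-k}\qquad(k>4). \tag{7}$$

It follows that $|J_j|\lesssim D^{-4}$ and $|\Omega|\lesssim D^{-4}$. The orbital angular momentum is $L=L_0-J_1-J_2$, and the orbital energy is $E+O(D^{-8})$. Therefore $f^2=f_0^2+O(D^{-2})$. For large $D_*$, the condition $f\ge f_{\min}/2$ thus persists down to $D_*$, which proves capture.

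We shall need a sharper bound on the vibrations. The variables $\zeta$ obey Hamilton's equations for

$$F=H_{\rm int}(\zeta,M)-H_{\rm int}(0,M)+U(R,Q,\xi)-U(R,Q,0)=H_0(\zeta)+O(D^{-7}|\zeta|).$$

Hence $F$ varies only through $M$, $R$ and $Q$. Its derivatives with respect to them are of order $D^{-3}|\zeta|$, $D^{-8}|\zeta|$ and $D^{-7}|\zeta|$. The corresponding rates of change are of order $D^{-8}$ (by Euler's equations), $D^{-3}$ and $D^{-4}$. Thus $|\dot F|\lesssim D^{-11}|\zeta|$. By (7), the running maximum $\bar\zeta$ of $|\zeta|$ satisfies $\bar\zeta^2\lesssim\rho^{-6}+D^{-7}\bar\zeta$, so that

$$|\zeta|\lesssim\rho^{-3}+D^{-7}. \tag{8}$$

We turn to the steering stage, and omit the index $j$ where possible. Write $v=J\times u/I$, $S=J\cdot u$ and $\dot u=v+d$. The expression for $\Omega$ gives $|d|\lesssim|\zeta|^2+|\zeta||M|\lesssim D^{-6}$. Since $\dot S=T\cdot u+J\cdot d$, Eq. (7) gives $|S|\lesssim D^{-5}$.

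We take $s=-4\ln r$ as the new time, denote $d/ds$ by a prime, and put $p=D^4v/\nu$. Using $ds/dt=\nu f/D^4$ and $J\times v=S\,u\times v-I|v|^2u$, we obtain exactly

$$\begin{aligned}
fu'&=p+D^4d/\nu,\\
f(p'+p)&=\kappa c\,(e-cu)-|p|^2u+\frac{D^8}{\nu^2I}\,(T\times u+S\,u\times v+J\times d),\\
fe'&=D^2L\times e/\mu\nu .
\end{aligned} \tag{9}$$

The terms containing $d$, $T$ and $S$ are $O(1/D)$. On any fixed interval of $s$, $D$ tends to infinity as $E\to0$. The solution therefore converges on that interval, uniformly in the vibrations, to the solution of

$$f_0u'=p,\qquad f_0(p'+p)=\kappa c\,(e-cu)-|p|^2u,\qquad f_0e'=g. \tag{10}$$

Here $g=\frac14\beta r^2\,\hat L_0\times e$, with $\hat L_0$ the unit vector along $L_0$, and $p=0$ initially. Each axis thus behaves as a damped spherical pendulum. The damping comes from the change of scale, and no energy is lost.

The function $w=\frac12|p|^2+\frac12\kappa(1-c^2)$ satisfies

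$$w'=-|p|^2-\kappa c\,u\cdot e',\qquad |e'|\lesssim\beta\exp(-s/2). \tag{11}$$

Hence $w$ converges and $\int|p|^2ds$ is finite. By (10), $p'$ and $p''$ are bounded, so $p$ and $p'$ tend to zero. Then $c^2(1-c^2)\to0$. There are two possibilities: either $c\to\pm1$ and $w\to0$, or $c\to0$ and $w\to\kappa/2$.

Let $B$ be the set of initial axes leading to the second possibility. It is closed, because by (11) the value $\kappa/2$ cannot be regained once $w<\kappa/4$ at a late enough time. For $\beta=0$, $w$ does not increase from its initial value $\frac12\kappa(1-c^2)$, so $B$ is the circle $c=0$.

For $\beta>0$ we must show that $B$ has zero area. System (10) becomes autonomous and analytic if $g$ and $r^6$ are added as variables, since

$$g'=-g/2-|g|^2e/f_0,\qquad (r^6)'=-\tfrac32r^6,\qquad f_0^2=1-16|g|^2+r^6 .$$

Near $c=0$, we remove overall rotations by using the frame built on $e$ and $u$. Six variables remain: $c$, two components of $p$, two components of $g$, and $r^6$. The origin is an equilibrium with eigenvalues

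$$\tfrac12\left(-1\pm\sqrt{1+4\kappa}\right),\quad-1,\quad-\tfrac12,\quad-\tfrac12,\quad-\tfrac32 .$$

One is positive and five are negative. The analytic stable manifold theorem [15] then provides a neighborhood $\mathcal N$ of the origin and an analytic function $\Phi$ on it, with two properties. Orbits starting on $\Phi=0$ tend to the origin, and orbits which stay in $\mathcal N$ lie on $\Phi=0$.

Suppose that an orbit issued from $B$ is within $\delta$ of the origin at some time. Then $w=\kappa/2+O(\delta^2)$ at that time, and (11) gives $\int|p|^2ds=O(\delta)$ over its whole future. As $p'$ and $p''$ are uniformly bounded, $p$ and $p'$ remain uniformly small when $\delta$ is small. By (10) so does $c^2(1-c^2)$, and by continuity so does $c$. For small $\delta$, the orbit therefore never leaves $\mathcal N$. Consequently, near each of its points, $B$ is the zero set of an analytic function of the initial axis, namely $\Phi$ evaluated at a fixed late time.

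If $B$ had positive area, one of these functions would vanish identically. By analytic continuation, the interior of $B$ would be nonempty, open and closed, so $B$ would be the whole sphere. By compactness, all axes $u(s)$ would then be nearly perpendicular to $e(s)$ at one late time. But the map from the initial axis to $u(s)$ is homotopic to the identity of the sphere, so it is onto. This contradiction shows that $B$ has zero area.

In the locking stage, we must follow the full equations (9) down to the fixed distance $D_*$. The errors $O(1/D)$ no longer vanish with $E$, and the five-fold symmetry becomes essential. Take initial axes outside $B_j$, with signs chosen so that $c_j\to+1$ in (10).

The cyclic relabelling of the pentagons acts on $\zeta$ as a linear map $\Gamma$, and turns each $M_j$ by $2\pi/5$ about $\hat z$. It leaves $H_{\rm int}$ invariant. When $u_1=u_2=e$, one also has $U(R,Q,\Gamma\xi)=U(R,Q,\xi)$. With the projector $\Pi=1-\frac15\sum_{k=0}^4\Gamma^k$, we measure the departure from symmetry by

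$$X=\sum_j\big(|u_j-e|+|p_j|\big),\qquad \eta=H_2(\Pi\zeta)^{1/2}.$$

A vector invariant under a five-fold rotation has no transverse component. Hence $d$ and $T\times u$ vanish when $X=\eta=0$, and by invariance so does $\Pi\dot\zeta$. The mean value theorem now gives

$$\begin{aligned}
|d|&\lesssim D^{-3}(\eta+D^{-4}X),\\
|T\times u|&\lesssim D^{-7}\eta+D^{-9}X,\\
\dot\eta&\lesssim(|\zeta|+D^{-5})\,\eta+D^{-7}X .
\end{aligned} \tag{12}$$

The first line holds because $d$ is of second order in $(\zeta,M)$. The second holds because the derivatives of $T$ are $O(D^{-7})$ with respect to $\xi$ and $O(D^{-9})$ with respect to the orientations. For the third, the harmonic motion commutes with $\Pi$ and conserves $\eta$. The remaining contributions to $\Pi\dot\zeta$ are:

- $O(|\zeta|\eta)$ from the anharmonic terms;
- $O\big(|S|\eta+(|\zeta|+|M|)|v|\big)$ from the rotational terms;
- $O\big(D^{-7}(\eta+X)\big)$ from $U$.

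Let $D_1=\rho^{3/7}$. For $D\ge D_1$, Eq. (8) gives $\eta\lesssim\rho^{-3}$. For $D\le D_1$ it gives $|\zeta|\lesssim D^{-7}$, so the coefficient of $\eta$ in the last line of (12) has a bounded time integral. Gronwall's inequality yields

$$\eta(D)\lesssim\rho^{-3}+\int_D^{\max(D,D_1)}X(\tilde D)\,\tilde D^{-4}\,d\tilde D . \tag{13}$$

We insert (12) into (9). For $r\le1$ we have $f-1=O(r^4+D^{-2})$, $|e'|\lesssim r^2+D^{-2}X$, and $c(e-cu)=-(u-e)+O(X^2)$. The pair $Z=(u-e,\,p)$ therefore obeys

$$Z'=\begin{pmatrix}0&1\\-\kappa&-1\end{pmatrix}Z+O\Big((X+r^2+D^{-1})X+r^2+D\eta\Big). \tag{14}$$

The eigenvalues of the matrix have real parts at most $-3\alpha_0/2$. Put $\gamma=3\alpha/2$, so that $\gamma<3\alpha_0/2\le1/2$.

Given $\delta>0$, the steering stage provides a time $s_1$, independent of $E$, at which $X\le\delta$ and $r^2\le\delta$ for all small $E$. Also $D(s_1)>D_1$ for small $E$. Define

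$$Y(s)=\max_{s_1\le\tilde s\le s}X(\tilde s)\exp[\gamma(\tilde s-s_1)] .$$

Since $4\gamma<3$ and $D\rho^{-3}\lesssim r^2$, Eq. (13) gives

$$D\eta\lesssim r^2+D^{-2}\,Y\exp[-\gamma(s-s_1)].$$

Moreover $r^2\le\delta\exp[-(s-s_1)/2]$. Variation of constants in (14) then leads to

$$Y\le C_1\big[\delta+(Y+\delta+D_*^{-1})\,Y\big],$$

with $C_1\ge1$ independent of $\delta$, $D_*$ and $E$. Choose $\delta$ and $D_*$ such that $C_1(3C_1\delta+\delta+D_*^{-1})\le1/2$. Then $Y\le3C_1\delta$ implies $Y\le2C_1\delta$, and by continuity the latter bound holds down to $D_*$.

At $t_*$ we thus have $X=O(\rho^{-4\gamma})=O(E^\alpha)$, and the same bound holds for $\eta$ and $|e'|$. Now turn both axes onto $e$, and remove $\Pi\zeta$ and the transverse parts of $M_j$ and $\dot R$. This changes the state by $O(E^\alpha)$ and makes it five-fold. Theorem 1 is proved. ∎

For $\beta>0$, no exponent larger than $1/3$ is possible. Indeed, the total angular momentum $L_0$ is proportional to $E^{1/3}$. It stays nearly perpendicular to $e$, since $d(e\cdot\hat L_0)/dt=O(D^{-6})$. A five-fold state, on the other hand, has its angular momentum along its axis. The exponent $\alpha_0$ is therefore optimal when both $\kappa_j\ge1/4$.

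As for the dimer stage, split the configuration of the 38 atoms orthogonally as $x=x_s+x_\perp$, where $x_s$ is five-fold about the line of centers at $t_*$. By symmetry, the force at $x_s$ is itself five-fold. While $|x_\perp|$ is smaller than the distance in (H3), we have

$$m|\ddot x_\perp|\le|\nabla V(x)-\nabla V(x_s)|\le m\lambda^2|x_\perp| . \tag{15}$$

Thus $\lambda|x_\perp|+|\dot x_\perp|$ grows at most like $\exp[\lambda(t-t_*)]$ from a value $O(E^\alpha)$. This is the first statement of Theorem 2.

For $\varepsilon=1/2$ Bohr, eight atoms remain within $1/2$ Bohr of a line. If they are mutually at least 4 Bohr apart, their projections on the line are at least $\sqrt{15}$ Bohr apart. They then span at least $7\sqrt{15}>27$ Bohr. The configuration is not compact, and Theorem 2 is proved. ∎

The axial atoms also keep their order during this time, unless two of them come within 1 Bohr. The four belonging to the projectile then stay on one side of the four belonging to the target.

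Two statements on averages follow. First, draw the orientations at random, and $\beta$ from any distribution on $[0,\beta_1]$. The exceptional sets have zero area, so dominated convergence gives, for any $\alpha'<\alpha$ and in any fixed unit of energy,

$$\text{Prob}\Big[\tau\ge\frac{\alpha'}{\lambda}\ln\frac1E\Big]\longrightarrow1\qquad(E\to0).$$

Second, Eq. (15) needs neither (H2) nor a low energy, so it also applies at the energy and starting distance of Ref. [4]. Consider central collisions of clusters without initial vibration. If both axes start within an angle $\theta$ of the collision direction, no compact configuration occurs before the time $\lambda^{-1}\ln(\theta_0/\theta)$, with $\theta_0$ a constant. Such orientations have a probability of order $\theta^4$. The fraction of collisions not yet fused at time $t$ is therefore at least a constant times $\exp(-4\lambda t)$, and exactly coaxial clusters never fuse.

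To see what is specific to Na₁₉, consider a tetrahedral isomer of Na₂₀, assumed to be a nondegenerate minimum. It has no invariant vector and its second moments are isotropic. Hence $U_7=0$ at equilibrium and $K_j=0$. The capture estimates are unchanged, but the torque (6) is now $O(D^{-9})$. By (7), $|\Omega|\lesssim D^{-5}$, and each cluster turns by only $O(1/D_*)$ before reaching $D_*$, however small $E$ is. In slow collisions it is thus Na₁₉ which forgets the initial direction of its axis, while tetrahedral Na₂₀ remembers its orientation. Less symmetric isomers of Na₂₀ are not covered by this argument.

In conclusion, under (H1)–(H3), a delayed fusion of Na₁₉ + Na₁₉ requires neither a barrier nor a chosen orientation. At low energy it occurs for almost all orientations and all capturing impact parameters, and the delay exceeds any given bound.

The result has several limits. Theorem 2 excludes fusion but not break-up. Over any fixed time after $t_*$, the motion approaches five-fold trajectories with exactly the threshold energy. If these reach contact and remain bounded, $\tau$ is, up to a bounded time of flight, the contact-to-fusion time, and the lifetime of the bound dimer tends to infinity. They can return to the initial clusters only by leaving every vibration exactly at rest, but we have not excluded this, nor the ejection of axial atoms.

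The divergence is also slow, and we do not claim that the bound (4) exceeds 3000 fs at experimental energies. The nuclei are classical, as in Ref. [4]. The Fermi occupations and the untruncated dispersion tail are our additions to the description given there. Anisotropic polarizabilities and electrostatic multipoles, which DDTB omits, would modify Eq. (1). The question of break-up, at least, is reduced to the five-fold trajectories, which involve 26 coordinates instead of 114.
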